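\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\LipSh}{LipSh}
\DeclareMathOperator{\OrSh}{OrSh}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Wsl}{W^s_{\mathrm{loc}}}
\newcommand{\Wul}{W^u_{\mathrm{loc}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem*{rem}{Remark}

\title{Bounded covectors and interiors of sets of vector fields
with shadowing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Abstract}

We give a short proof of Tikhomirov's theorem that a vector field has
Lipschitz shadowing $C^1$-robustly if and only if it is structurally
stable. One inequality for covectors gives both the hyperbolicity of
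rest points and closed trajectories and the transversality of their
invariant manifolds, with no perturbation of the field. We also prove
the companion theorem on oriented shadowing in dimension at most~3.

\section{Introduction}

A system has the shadowing property if its approximate trajectories
stay near exact ones. The subject goes back to Anosov \cite{Ano} and
Bowen \cite{Bow}; see the books \cite{Pil,Palm}. For a flow one has to
allow a change of time along the exact trajectory, and different
classes of time changes lead to different properties.

Tikhomirov \cite{Tikh} proved that robust Lipschitz shadowing is
equivalent to structural stability. His proof reduces the problem, by
a theorem of Gan, to the Kupka--Smale conditions. For a connection
between two rest points, he linearizes the field by several
perturbations and compares signs in the real and complex eigenspaces.
Hyperbolicity and connections involving closed trajectories require
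separate arguments, for which he refers to the methods of other
papers. Later Palmer, Pilyugin and Tikhomirov \cite{PPT} removed the
robustness assumption. They construct bounded solutions of
inhomogeneous variational equations and apply the theorems of Maizel'
and Pliss on exponential dichotomies.

Our aim is a simpler proof. We follow a single scalar function along a
finite piece of a pseudotrajectory, and this replaces the
perturbations, the normal forms and the dichotomies. The idea has
several precedents. Pseudotrajectories with finitely many jumps of
size $d\to0$ are used in \cite{PT1,PPT}. Testing a perturbation
against a bounded solution of the adjoint equation is Melnikov's
method, see \cite{Palm2}. The absence of such solutions is a classical
condition \cite{Mane,SS,Sel}, and in \cite[Section~3.3]{PPT} it is
deduced from Pliss's theorem. What we add is a direct derivation of
this condition from shadowing (Lemma~\ref{Main}).

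\section{Basic notation and results}

Throughout, $M$ is a closed Riemannian manifold with distance $\dist$,
and vector fields are of class $C^1$. The flow of a field $X$ is
written $\phi_t$. The following definitions are those of \cite{Tikh}.

\begin{defin}
A map $g:\RR\to M$, possibly discontinuous, is a
\emph{$d$-pseudotrajectory} if $\dist(g(\tau+t),\phi_t(g(\tau)))<d$
whenever $\tau\in\RR$ and $|t|<1$.
\end{defin}

\begin{defin}
A \emph{reparametrization} is an increasing homeomorphism $h$ of $\RR$
fixing $0$. It belongs to $\Rep(a)$ if
$|h(t)-h(s)-(t-s)|\le a|t-s|$ for all $s,t$.
\end{defin}

\begin{defin}
We write $X\in\OrSh$ (\emph{oriented shadowing}) if for every
$\varepsilon>0$ there is $d>0$ such that each $d$-pseudotrajectory $g$
admits a point $z$ and a reparametrization $h$ with
\begin{equation}\label{Sh}
\dist(\phi_{h(t)}(z),g(t))<\varepsilon,\qquad t\in\RR.
\end{equation}
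\end{defin}

\begin{defin}
We write $X\in\LipSh$ (\emph{Lipschitz shadowing}) if there are
$L_0,D_0>0$ such that each $d$-pseudotrajectory with $d<D_0$ satisfies
\eqref{Sh} with $\varepsilon=L_0d$ for some $z$ and some
$h\in\Rep(L_0d)$.
\end{defin}

Let $\Int^1$ denote the interior in the $C^1$ topology, $S$ the open
set of structurally stable fields, and $\Per(X)$ the set of rest
points and closed trajectories of $X$. A field is Kupka--Smale,
$X\in KS$, if all elements of $\Per(X)$ are hyperbolic and $W^u(q)$ is
transverse to $W^s(p)$ for all $p,q\in\Per(X)$. We use the same two
general theorems as \cite{Tikh}:
\begin{equation}\label{Known}
S\subset\LipSh\quad\text{(Pilyugin \cite{Pil2})},\qquad
\Int^1(KS)=S\quad\text{(Gan \cite{Gan})}.
\end{equation}
The first gives $S\subset\Int^1(\LipSh)\subset\Int^1(\OrSh)$. Thus
only the reverse inclusions have to be proved in the following two
results of \cite{Tikh}.

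\begin{thm}\label{Lip}
$\Int^1(\LipSh)=S$.
\end{thm}

\begin{thm}\label{Dim3}
$\Int^1(\OrSh)=S$ whenever $\dim M\le3$.
\end{thm}

\section{Proof of Theorem \ref{Lip}}

For a covector $\psi\in T_x^*M$ put
\[
\psi_t=\psi\circ(D\phi_t(x))^{-1}\in T^*_{\phi_t(x)}M .
\]
Call $\psi$ \emph{normal} if $\psi(X(x))=0$, and \emph{bounded} if
$\sup_{t\in\RR}|\psi_t|<\infty$. If $\psi$ is normal, so is every
$\psi_t$. At a rest point all covectors are normal.

\begin{lem}\label{Main}
If $X\in\LipSh$, then every bounded normal covector is zero.
\end{lem}

\begin{proof}
Take $C$ greater than a common Lipschitz constant of the maps
$\phi_t$, $|t|\le1$, and put $L=CL_0$. We claim that for every normal
$\psi\in T^*_xM$ and every integer $m\ge1$,
\begin{equation}\label{Key}
\sum_{k=1}^m|\psi_k|\le L\,(|\psi_0|+|\psi_m|).
\end{equation}

Choose a smooth function $F$ on $M$ with $DF(x)=\psi$, and put
$x_k=\phi_k(x)$, $F_k=F\circ\phi_{-k}$. Then $F_k$ is of class $C^1$
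and $DF_k(x_k)=\psi_k$. Below, $\psi$ and $m$ are fixed and $d\to0$.

Let $y_k=x_k$ for $k\le0$. For $k=1,\dots,m$, obtain $y_k$ by moving
from $\phi_1(y_{k-1})$ along a geodesic of length $d$ in a direction
of fastest growth of $F_k$. For $k>m$ let $y_k=\phi_1(y_{k-1})$. Each
$y_k$ tends to $x_k$ as $d\to0$. Since $F_k\circ\phi_1=F_{k-1}$, we
have $F_k(y_k)-F_{k-1}(y_{k-1})=d|\psi_k|+o(d)$ for $1\le k\le m$.
Hence
\begin{equation}\label{Gain}
F_m(y_m)-F_0(y_0)=d\sum_{k=1}^m|\psi_k|+o(d).
\end{equation}

Set $g(t)=\phi_{t-k}(y_k)$ for $k\le t<k+1$. A time interval shorter
than $1$ contains at most one jump, so $g$ is a
$Cd$-pseudotrajectory. Lipschitz shadowing gives points $z$ and
$z'=\phi_{h(m)}(z)$ with
\[
\dist(z,y_0)<Ld,\qquad \dist(z',y_m)<Ld,\qquad |h(m)-m|\le Lmd .
\]
Therefore
\begin{align*}
F_0(z)-F_0(y_0)&\le Ld\,|\psi_0|+o(d),\\
F_m(y_m)-F_m(z')&\le Ld\,|\psi_m|+o(d),\\
F_m(z')-F_0(z)&=\int_0^{h(m)-m}(XF)(\phi_t(z))\,dt=o(d).
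\end{align*}
The first two lines follow from the mean value theorem. In the third,
the interval has length $O(d)$ and the integrand tends uniformly to
$(XF)(x)=\psi(X(x))=0$. Add the three lines, compare with
\eqref{Gain}, divide by $d$ and let $d\to0$. This proves \eqref{Key}.

Now let $\psi$ be normal and bounded. Inequality \eqref{Key} for the
covector $\psi_{-j}$ and $m=2j$ reads
\[
\sum_{-j<k\le j}|\psi_k|\le L\,(|\psi_{-j}|+|\psi_j|).
\]
The right side is bounded, so the series $\sum_{k\in\ZZ}|\psi_k|$
converges. But then the right side tends to $0$ as $j\to\infty$, and
the sum of the series is $0$.
\end{proof}

\begin{lem}\label{KS}
If $X\notin KS$, then $X$ has a nonzero bounded normal covector.
\end{lem}

\begin{proof}
Suppose first that $x$ lies on a nonhyperbolic element of $\Per(X)$.
Let $\tau$ be its period ($\tau=1$ for a rest point). The map induced
by $D\phi_\tau(x)$ on $T_xM/\RR X(x)$ has an eigenvalue of modulus
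$1$. So does its inverse transpose, which is the map
$\psi\mapsto\psi_\tau$ on normal covectors at $x$. The real and
imaginary parts of a corresponding eigenvector are bounded, and one of
them is nonzero.

Otherwise there are hyperbolic $p,q\in\Per(X)$, a point
$r\in W^u(q)\cap W^s(p)$, and a covector $\psi\ne0$ that vanishes on
$T_rW^u(q)+T_rW^s(p)$. This sum contains $X(r)$, so $\psi$ is normal.

Consider covectors $\eta$ based on $W^s(p)$ and vanishing on its
tangent space. If $\eta$ is based at a point of $p$, then
$\eta_t(v)=\eta(D\phi_{-t}v^u)$, where $v^u$ is the unstable component
of $v$. Hence there is $\tau>0$ such that $|\eta_\tau|\le|\eta|/2$ for
all such $\eta$. Since $p$ is compact and the local stable manifold
$\Wsl(p)$ is of class $C^1$, we still have $|\eta_\tau|\le|\eta|$ at
points of $\Wsl(p)$ close to $p$. This applies to $\eta=\psi_t$ for
all large $t$, so $|\psi_t|$ is bounded for $t\ge0$. The same argument
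for $-X$ and $q$ bounds it for $t\le0$.
\end{proof}

Lemmas \ref{Main} and \ref{KS} give $\LipSh\subset KS$. By
\eqref{Known}, $\Int^1(\LipSh)\subset\Int^1(KS)=S$.
Theorem~\ref{Lip} is proved.

\begin{rem}
Gan's theorem can be avoided by combining the two lemmas with the
scheme of \cite{PPT}, and one then gets the equality $\LipSh=S$ proved
there. This is not needed for Theorems \ref{Lip} and \ref{Dim3}. Let
$X\in\LipSh$, and let $R$ be its chain recurrent set.

Each rest point $p$ is isolated in $R$. Indeed, $p$ is hyperbolic, so
every other trajectory contains a point outside a fixed ball around
$p$. If points of $R\setminus\{p\}$ accumulated at $p$, there would be
arbitrarily fine pseudotrajectories that leave this ball and equal $p$
for large $|t|$. Shadowing would give a trajectory homoclinic to $p$.
Along it the tangent spaces of $W^s(p)$ and $W^u(p)$ have
complementary dimensions and share $X\ne0$, contrary to $X\in KS$.

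Removing the rest points from $R$ thus leaves a compact set $R'$, on
which the flow is chain recurrent \cite{Con}. A linear flow over a
compact chain recurrent base is hyperbolic if it has no nonzero
bounded orbits \cite{SS,Sel}. By Lemma~\ref{Main} this applies to
normal covectors over $R'$. So the dual flow on $TM/\RR X$ is
hyperbolic over $R'$, which for a compact invariant set without rest
points is equivalent to hyperbolicity of the set \cite{Doe}. Thus $R$
is hyperbolic, and this implies Axiom~A \cite{FS}. The transversality
argument of Lemma~\ref{KS} applies to any two trajectories in $R$,
since $R$ is compact and its local stable and unstable manifolds vary
continuously in the $C^1$ topology. Hence $X$ also satisfies strong
transversality, and these two conditions imply $X\in S$ \cite{Rob}.
\end{rem}

\section{Proof of Theorem \ref{Dim3}}

Oriented shadowing gives no linear estimates, so here we have to
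perturb the field. The two obstructions to shadowing are known ones:
drift in a neutral direction \cite{Sak,LS}, and a piece of an unstable
manifold lying in a stable manifold \cite{Tikh}. We treat rest points
and closed trajectories together.

We use the following form of Franks' lemma \cite[Section~1]{MSS}. Let
$\mathcal U$ be a $C^1$-neighborhood of $X$. If $p$ is a rest point
and a matrix $B$ is close enough to $DX(p)$, then some
$Y\in\mathcal U$ has the form $\dot y=By$ in local coordinates
centered at $p$. If $p$ is a closed trajectory and $B$ is close enough
to the derivative of its Poincar\'e map, then $p$ is a closed
trajectory of some $Y\in\mathcal U$ whose Poincar\'e map is
$y\mapsto By$ near the origin of a transversal.

\begin{lem}\label{Hyp}
If $X\in\Int^1(\OrSh)$, then every $p\in\Per(X)$ is hyperbolic.
\end{lem}

\begin{proof}
Suppose $p$ is not hyperbolic. Take $Y\in\OrSh$ as above, where $B$
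has a simple eigenvalue on the imaginary axis (for a rest point) or on
the unit circle (for a closed trajectory). To find such a $B$, first
make all eigenvalues simple, then add a small scalar matrix or
multiply by a number close to $1$, respectively.

Let $\pi$ be the spectral projection onto the corresponding real line
or plane $P$. Give $P$ a norm preserved by $e^{tB}$, respectively by
$B$. Then $I(y)=|\pi y|$ defines a continuous first integral of $Y$ in
a neighborhood $V$ of $p$. For a closed trajectory we extend $I$ from
the transversal along the flow, which is possible since $I\circ B=I$.

Fix a small $\rho>0$. For $0\le s\le\rho$ let $\Lambda_s$ be the union
of the trajectories through $\{y\in P:|y|=s\}$. These compact
invariant subsets of $V$ depend continuously on $s$, and $I=s$ on
$\Lambda_s$. Jumping at integer times from $\Lambda_{k\rho/m}$ to
$\Lambda_{(k+1)\rho/m}$, $0\le k<m$, with $m$ large, we get
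arbitrarily fine pseudotrajectories in the compact set
$\bigcup_s\Lambda_s$ on which $I$ takes both values $0$ and $\rho$. A
trajectory that shadows one of them closely enough stays in $V$, and
$I$ is not constant on it. This is a contradiction.
\end{proof}

\begin{lem}\label{Trans}
If $\dim M\le3$, $X\in\Int^1(\OrSh)$ and $p,q\in\Per(X)$, then
$W^u(q)$ is transverse to $W^s(p)$.
\end{lem}

\begin{proof}
Suppose transversality fails at $r$. Then $r\notin p\cup q$, so the
map $t\mapsto\phi_t(r)$ is injective. The two tangent spaces at $r$
share the vector $X(r)\ne0$ and span a space of dimension at most $2$.
Hence one contains the other. Reversing time if necessary, we may
assume that
\[
T_rW^u(q)\subset T_rW^s(p)\ne T_rM .
\]

Take a closed neighborhood $U$ of $p\cup q$ with $r\notin U$. In it
choose compact local manifolds $\Wsl(p)$ and $\Wul(q)$, positively and
negatively invariant respectively. Choose $\varepsilon_0>0$ so that
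the $2\varepsilon_0$-neighborhood of $q$ lies in $U$, and every
negative semitrajectory contained in this neighborhood lies in
$\Wul(q)$. These choices serve for all fields equal to $X$ on $U$. Fix
$\tau$ so large that $a=\phi_{-\tau}(r)$ and $b=\phi_\tau(r)$ are
interior points of $\Wul(q)$ and $\Wsl(p)$, and the negative
semitrajectory of $a$ stays within $\varepsilon_0$ of $q$.

\emph{Step 1. There is $Y\in\OrSh$, equal to $X$ on $U$ and on the
trajectory of $r$, whose time-$2\tau$ map sends a neighborhood of $a$
in $\Wul(q)$ into $\Wsl(p)$.}

If $\dim W^u(q)=1$, take $Y=X$. Otherwise $\dim M=3$, and the two
manifolds are surfaces tangent along the trajectory of $r$. Let
$\sigma(s)$ be a $C^1$ curve in $\Wul(q)$ transverse to $X$, with
$\sigma(0)=a$. Near $b$ write $\Wsl(p)=\{H=0\}$, where $H\in C^1$ and
$\psi=DH(b)\circ D\phi_\tau(r)\ne0$. Take a smooth field on whose
value at $r$ the covector $\psi$ is positive, and multiply it by a
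nonnegative bump function supported very near $r$, outside $U$. Call
the result $E$. Let $\phi^c_t$ be the flow of $X+cE$, and put
$G(s,c)=H(\phi^c_{2\tau}(\sigma(s)))$. At $(0,0)$ we have $G=0$,
$\partial_sG=0$ by tangency, and
\[
\partial_cG=\int_{-\tau}^{\tau}\psi_t\bigl(E(\phi_t(r))\bigr)\,dt>0 .
\]
The implicit function theorem gives a $C^1$ function $c(s)$ with
$G(s,c(s))=0$ and $c(0)=c'(0)=0$.

Put $\Gamma(t,s)=\phi_t^{c(s)}(\sigma(s))$. Along $s=0$ this map is
injective, and its partial derivatives $X(\phi_t(a))$ and
$D\phi_t(a)\sigma'(0)$ are independent. So it is a $C^1$ embedding
near $[0,2\tau]\times\{0\}$, and there is a $C^1$ function $\kappa$ on
$M$ with $\kappa(\Gamma(t,s))=s$ for $0\le t\le2\tau$ and small $s$.
Let $\chi$ be a smooth compactly supported function equal to $1$ on
$[-1,1]$, and set
\[
c_\delta(s)=\chi(s/\delta)\,c(s),\qquad Y=X+(c_\delta\circ\kappa)\,E .
\]
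Since $c(0)=c'(0)=0$, we have $c_\delta\to0$ in $C^1$ as $\delta\to0$.
Thus $Y\in\OrSh$ for small $\delta$. For $|s|\le\delta$ the curve
$\Gamma(\cdot,s)$ is a trajectory of $Y$ leading from $\sigma(s)$ to
$\Wsl(p)$. Short arcs of trajectories through these points $\sigma(s)$
fill a neighborhood of $a$ in $\Wul(q)$. This completes Step~1.

\emph{Step 2. Such a field $Y$ cannot belong to $\OrSh$.}

From now on the flow and the invariant manifolds are those of $Y$. The
set $K=p\cup\{\phi_t(a):t\ge0\}$ is compact, and $p$ is the only full
trajectory in it. Since $\dim W^s(p)<\dim M$, we have $W^u(p)\ne p$,
so there is a point $e\in W^u(p)\setminus K$. Choose $t_1,t_2>0$ so
that $\phi_{t_1}(a)$ and $\phi_{-t_2}(e)$ are close to the same point
of $p$. Then
\[
g(t)=\begin{cases}
\phi_t(a),&t<t_1,\\
\phi_{t-t_1-t_2}(e),&t\ge t_1,
\end{cases}
\]
is a pseudotrajectory, as fine as we wish. So for each
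$\varepsilon<\varepsilon_0$ there are $z$ and $h$ satisfying
\eqref{Sh} for some such $g$.

Inequality \eqref{Sh} for $t\le0$ shows that $z\in\Wul(q)$ and
$\dist(z,a)<\varepsilon$. By Step~1, $\phi_{2\tau}(z)\in\Wsl(p)$ if
$\varepsilon$ is small. Points of $\Wsl(p)$ tend to $p$ uniformly, and
$z\to a$ as $\varepsilon\to0$. Hence the whole positive semitrajectory
of $z$ lies in any prescribed neighborhood of $K$ once $\varepsilon$
is small enough. But at the time $h(t_1+t_2)>0$ it is
$\varepsilon$-close to the fixed point $e$ of $M\setminus K$, a
contradiction.
\end{proof}

By Lemmas \ref{Hyp} and \ref{Trans}, for $\dim M\le3$ the open set
$\Int^1(\OrSh)$ lies in $KS$, and therefore in $\Int^1(KS)=S$.
Theorem~\ref{Dim3} is proved.

\section{Conclusion}

Every failure of the Kupka--Smale conditions produces a nonzero
bounded normal covector, and inequality \eqref{Key} excludes such
covectors under Lipschitz shadowing. With \eqref{Known}, this is the
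whole proof of Theorem~\ref{Lip}. For oriented shadowing the
restriction on the dimension cannot be dropped, as an example in
\cite{PT2} shows.

\end{document}
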